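\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\atL}{\mathtt{l}}
\newcommand{\atR}{\mathtt{r}}
\newcommand{\set}[2]{\{ \, #1 \mid #2 \, \}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Val}{Val}
\newcommand{\lmark}{{\vdash}}
\newcommand{\rmark}{{\dashv}}
\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}

\begin{document}

\sloppy

\title{A short proof of the lower bound for transforming two-way nondeterministic finite automata to unambiguous finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
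This paper gives a short, self-contained proof of a theorem of S.~Petrov and Okhotin:
for every $n$, some $n$-state two-way nondeterministic finite automaton (2NFA)
has no equivalent one-way unambiguous finite automaton (UFA) with fewer than
$\sum_{k=1}^{n} (k-1)!\,k! \stirling{n}{k} \stirling{n+1}{k} = \Omega(n^{2n+2}/e^{2n})$
states, where $\stirling{n}{k}$ are the Stirling numbers of the second kind.
The proof uses a new family of suffixes,
for which a single alternating sum of columns
turns the acceptance matrix into a triangular matrix.
Their companion theorem, that the rank method can give no better bound,
is reproved as well.
\end{abstract}

\section{Introduction}

Many kinds of finite automata define the regular languages,
and they are compared by the number of states
it costs to convert one kind into another.
Two-way automata can be made one-way,
as Shepherdson~\cite{Shepherdson} showed in the deterministic case,
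and Kapoutsis~\cite{Kapoutsis,Kapoutsis_thesis} found the exact costs of doing so.
In the worst case, a two-way nondeterministic automaton (2NFA) with $n$ states
turns into a one-way nondeterministic automaton (NFA) with $\binom{2n}{n+1}$ states,
and into a one-way deterministic automaton with $2^{\Theta(n^2)}$ states.

Unambiguous automata (UFA), which have at most one accepting computation per string,
lie between these two targets.
The standard way to bound their size from below is due to Schmidt~\cite{Schmidt}
and consists in computing the rank of a matrix;
Leung~\cite{Leung} used it to show that the NFA-to-UFA transformation takes $2^n-1$ states.
For two-way deterministic automata,
S.~Petrov and Okhotin~\cite{PO_2dfa} constructed a UFA with at most $2^n \cdot n!$ states,
and S.~Petrov, F.~Petrov and Okhotin~\cite{PPO} proved a lower bound of the order $9^n/n$.

For 2NFA, S.~Petrov and Okhotin~\cite{PO} established the lower bound
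\begin{equation*}
	N_n = \sum_{k=1}^{n} (k-1)!\,k! \stirling{n}{k} \stirling{n+1}{k},
\end{equation*}
and showed that Schmidt's method cannot improve on it.
Theirs appears to be the only proof in the literature.
It describes prefixes of the input by tables,
and its core is the linear independence
of the rows corresponding to the so-called ordered tables~\cite[Sect.~3.3--3.4]{PO}.
For this, the states are arranged in layers,
and suffixes are built that lift a computation by at most one layer at a time.
The outcome then depends both on the layers that a table \emph{breaks through}
and on those it \emph{drops down} from,
and a hypothetical linear dependence is refuted by a sequence of five claims.

This paper obtains the same bound from a different choice of suffixes.
Each of them tests some of the layers and skips the others entirely.
Acceptance is then described, for all ordered tables, by one condition:
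every tested layer is broken through (Lemma~\ref{acceptance_lemma}).
Consequently, an alternating sum of columns
is exactly the indicator of the inclusion of one table in another,
and the matrix of these indicators is triangular (Lemma~\ref{rank_lemma}).
These two short lemmata replace the whole independence argument,
and the notion of dropping down is no longer needed.

Ordered tables, breakthroughs, the three-symbol inputs
and the idea of applying inclusion--exclusion to sets of layers
all come from~\cite{PO},
where the tables are in turn adapted from Kapoutsis~\cite{Kapoutsis_thesis}.
Certifying rejection by a set of states closed under transitions
goes back to Vardi~\cite{Vardi},
and finding a rank through the matrix of a partial order
is a classical technique, see Lov\'asz and Saks~\cite{LovaszSaks}.
No result of these papers is assumed in the proofs below.

\section{Definitions}

Let $[n]=\{1, \ldots, n\}$, and let $\mathcal{P}(X)$ be the set of subsets of $X$.
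The number of partitions of $[n]$ into $k$ non-empty blocks is denoted by $\stirling{n}{k}$.
Ranks are taken over the rationals.

\begin{definition}
An \emph{NFA} $(\Sigma, Q, Q_0, \delta, F)$ has a finite alphabet $\Sigma$,
a finite set of states $Q$, initial states $Q_0 \subseteq Q$, accepting states $F \subseteq Q$,
and transitions $\delta \colon Q \times \Sigma \to \mathcal{P}(Q)$.
An \emph{accepting computation} on $a_1 \ldots a_\ell$
is a sequence of states $q_0, \ldots, q_\ell$
with $q_0 \in Q_0$, $q_\ell \in F$ and $q_i \in \delta(q_{i-1}, a_i)$ for all $i \in [\ell]$.
The NFA is a \emph{UFA} if no string has two accepting computations.
\end{definition}

\begin{definition}
A \emph{2NFA} has the same components, except that its transitions are
$\delta \colon Q \times (\Sigma \cup \{\lmark, \rmark\}) \to \mathcal{P}(Q \times \{-1,+1\})$,
where $\lmark, \rmark \notin \Sigma$ are end-markers.
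Given a string $w$, it works on the tape $\lmark w \rmark$,
beginning at $\lmark$ in a state from $Q_0$.
If it scans a symbol $a$ in a state $q$, and $(r,d) \in \delta(q,a)$,
then it may enter the state $r$ and shift its head by $d$, staying within the tape.
It \emph{accepts} $w$ if it can reach $\rmark$ in a state from $F$;
no transitions at $\rmark$ are defined for these states.
\end{definition}

\section{Lower bound}\label{lower_bound_section}

\subsection{The witness language and its 2NFA}

Fix $n \geqslant 1$.
A table lists, for each state $u$,
the states in which the automaton may move to the right from $u$.

\begin{definition}
An \emph{ordered table} is a function $f \colon [n] \to \mathcal{P}([n]) \setminus \{\emptyset\}$
whose set of values $\Val f$ is a chain under inclusion.
The first state at which $f$ takes its smallest value is denoted by $s(f)$.
\end{definition}

The witness 2NFA $\mathcal{A}_n$ has the set of states $[n]$.
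The state $1$ is initial, and all states are accepting.
At $\lmark$ the automaton moves to the right without changing its state,
and at $\rmark$ it halts.
Its alphabet contains two symbols $a_f$ and $b_f$ for each ordered table $f$,
with the transitions
\begin{equation*}
	\delta(u, a_f) = \{(s(f), +1)\},
	\qquad
	\delta(u, b_f) = f(u) \times \{+1\}.
\end{equation*}
It also contains a symbol $c_{h,I}$
for each ordered table $h$ and each subset $I \subseteq \Val h$.
If a state $v$ belongs to some set in $I$,
let $I(v)$ be the smallest such set. Then
\begin{equation*}
	\delta(v, c_{h,I}) =
	\begin{cases}
		\set{(u,-1)}{h(u) \subseteq I(v)}, & \text{if $I(v)$ is defined}, \\
		\{(v,+1)\}, & \text{otherwise}.
	\end{cases}
\end{equation*}

The behaviour of $\mathcal{A}_n$ is described in the following terms.

\begin{definition}
Let $f$ and $h$ be ordered tables.
The table $f$ \emph{breaks through} a value $V \in \Val h$
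if there is a state $u$ with $h(u) \subseteq V$ and $f(u) \not\subseteq V$.
The set of all values of $h$ that $f$ breaks through is denoted by $B_h(f)$.
\end{definition}

\begin{lemma}\label{acceptance_lemma}
The automaton $\mathcal{A}_n$ accepts the string $a_f b_f c_{h,I}$
if and only if $I \subseteq B_h(f)$.
\end{lemma}
\begin{proof}
The automaton comes to $b_f$ in the state $s(f)$,
and then alternates between $b_f$ and $c_{h,I}$.
Let $R$ be the set of states in which it can visit $c_{h,I}$.
This set contains $f(s(f))$, and so is non-empty.
The string is rejected if and only if $I(v)$ is defined for all $v \in R$.

Assume that $f$ does not break through some $V \in I$, and let $V=h(w)$.
Then $f(s(f)) \subseteq f(w) \subseteq V$,
so the first visit to $c_{h,I}$ is in a state from $V$.
From any state $v \in V$ at $c_{h,I}$,
the automaton moves to the left in a state $u$ with $h(u) \subseteq I(v) \subseteq V$,
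and returns in a state from $f(u) \subseteq V$.
Hence $R \subseteq V$, and the string is rejected.

Conversely, assume that the string is rejected.
Choose $v \in R$ with the largest set $I(v)$, and let $V=I(v)$.
Since $I$ is a chain, $R \subseteq V$.
From the state $v$ at $c_{h,I}$,
the automaton can move to $b_f$ in every state $u$ with $h(u) \subseteq V$,
and therefore $f(u) \subseteq R \subseteq V$ for all such $u$.
Thus $f$ does not break through $V \in I$.
\end{proof}

\subsection{Linear independence of rows of the matrix}

The size of a UFA is related to linear algebra by the following theorem.

\begin{oldtheorem}[Schmidt~\cite{Schmidt}]\label{Schmidt_theorem}
For a language $L$ and finite sets of strings $X$ and $Y$,
let $M$ be the $X \times Y$ matrix with $M_{x,y}=1$ for $xy \in L$, and $M_{x,y}=0$ for $xy \notin L$.
Then no UFA for $L$ has fewer than $\rank M$ states.
\end{oldtheorem}
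\begin{proof}
Take a UFA for $L$.
Define $0/1$ matrices by setting $P_{x,q}=1$ if the state $q$ can be reached by reading $x$,
and $P'_{q,y}=1$ if $y$ is accepted from $q$.
Different states $q$ with $P_{x,q}P'_{q,y}=1$ give different accepting computations on $xy$,
so there is one such state if $xy \in L$, and none otherwise.
Hence $M=PP'$, and $P$ has one column per state.
\end{proof}

Let $K$ be this matrix for the language of $\mathcal{A}_n$,
with a row $f$ for each prefix $a_f b_f$
and a column $(h,I)$ for each suffix $c_{h,I}$.

\begin{lemma}\label{rank_lemma}
The rank of $K$ equals the number of ordered tables.
\end{lemma}
\begin{proof}
Write $f \leqslant h$ if $f(u) \subseteq h(u)$ for all $u$.
This is equivalent to $B_h(f)=\emptyset$.
Indeed, if $f \leqslant h$, then $h(u) \subseteq V$ implies $f(u) \subseteq V$;
and if $f(u) \not\subseteq h(u)$, then $f$ breaks through $h(u)$.
Therefore, by Lemma~\ref{acceptance_lemma},
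\begin{equation*}
	Z_{f,h}
	:= \sum_{I \subseteq \Val h} (-1)^{|I|} K_{f,(h,I)}
	= \sum_{I \subseteq B_h(f)} (-1)^{|I|}
	= \begin{cases}
		1, & \text{if } f \leqslant h, \\
		0, & \text{otherwise}.
	\end{cases}
\end{equation*}
If the tables are sorted by their size $|f|=\sum_u |f(u)|$,
the square matrix $Z$ is triangular, with ones on the diagonal.
Its columns are linear combinations of the columns of $K$,
and so $K$ has full row rank.
\end{proof}

\subsection{Rank calculation}

It remains to count the rows.

\begin{lemma}\label{counting_lemma}
The number of ordered tables is $N_n$.
\end{lemma}
\begin{proof}
Extend an ordered table $f$ by $f(n+1)=[n]$,
and let $V_1 \subsetneq \dots \subsetneq V_k=[n]$ be the values of the extended function,
with $1 \leqslant k \leqslant n$.
The sets $V_1, V_2 \setminus V_1, \ldots, V_k \setminus V_{k-1}$
form an ordered partition of $[n]$ into $k$ non-empty blocks;
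there are $k!\stirling{n}{k}$ such partitions.
The preimages $f^{-1}(V_1), \ldots, f^{-1}(V_k)$
form an ordered partition of $[n+1]$ into $k$ non-empty blocks, with $n+1$ in the last block;
there are $(k-1)!\stirling{n+1}{k}$ of those.
Every pair of such partitions comes from exactly one ordered table,
and summing over $k$ gives $N_n$.
\end{proof}

\begin{theorem}\label{main_theorem}
For every $n \geqslant 1$, every UFA equivalent to the $n$-state 2NFA $\mathcal{A}_n$
has at least $N_n=\sum_{k=1}^{n} (k-1)!\,k! \stirling{n}{k} \stirling{n+1}{k}$ states.
\end{theorem}
\begin{proof}
By Lemmata~\ref{rank_lemma} and~\ref{counting_lemma}, $\rank K=N_n$,
and Theorem~\ref{Schmidt_theorem} applies.
\end{proof}

\subsection{Asymptotics of the lower bound}

\begin{theorem}\label{asymptotics_theorem}
$N_n \geqslant \pi n^{2n+2}/e^{2n}$ for all $n \geqslant 1$.
\end{theorem}
\begin{proof}
The term with $k=n$ is $(n-1)!\,n!\binom{n+1}{2}=\frac{n+1}{2}(n!)^2$,
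and $n! \geqslant \sqrt{2\pi n}\,(n/e)^n$ by Stirling's inequality.
\end{proof}

As a side remark, the precise growth rate can be read off from the literature.
A $0/1$ matrix is called \emph{lonesum}
if none of its $2 \times 2$ submatrices is a permutation matrix,
that is, if its rows, regarded as sets, form a chain.
Ordered tables are the $n \times n$ lonesum matrices without a zero row
(see B\'enyi and Hajnal~\cite{BenyiHajnal} for their enumeration).
A lonesum matrix has either a zero row or an all-one column, but not both,
and transposing and complementing the matrix exchanges the two cases.
So there are exactly $2N_n$ lonesum matrices of order $n$.
Khera, Lundberg and Melczer~\cite[Thm.~2.1]{KheraLundbergMelczer}
determined the asymptotics of the latter number, which reads
\begin{equation*}
	2N_n \sim \frac{(n!)^2}{(\ln 2)^{2n+1}\sqrt{\pi n(1-\ln 2)}}.
\end{equation*}

\section{Optimality of the lower bound}

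The proof of the lower bound is complete.
This section reproves the companion result of~\cite{PO},
that no other 2NFA and no other strings yield a greater rank.
The plan is that of~\cite{PO}.
Their four-term identity, which adds single arcs to a graph,
is used here in a version that merges two values of a table at once.

\begin{theorem}\label{optimality_theorem}
Let $L$ be recognized by an $n$-state 2NFA, let $X$ and $Y$ be finite sets of strings,
and let $M$ be the matrix from Theorem~\ref{Schmidt_theorem}.
Then $\rank M \leqslant N_n$.
\end{theorem}

Let the states of the 2NFA be $[n]$.
For $y \in Y$, start the automaton in a state $v$ at the first symbol of $y\rmark$.
Let $g_y(v)$ be the set of states in which it can exit $y\rmark$ to the left,
and let $A_y$ be the set of all $v$ from which it can accept without exiting.

A \emph{table} is a function $f \colon [n] \to \mathcal{P}([n]) \setminus \{\emptyset\}$
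one of whose values, denoted by $\min f$, is contained in all the others.
Let $G(f,y)$ be the directed graph on $\{\atL, \atR\} \times [n]$
with the arcs $(\atL,u) \to (\atR,v)$ for $v \in f(u)$,
and $(\atR,v) \to (\atL,u)$ for $u \in g_y(v)$.
A vertex is \emph{reachable} if there is a path to it, possibly of length zero,
from $\{\atR\} \times \min f$.
Define a vector $\rho_f \in \{0,1\}^Y$
by setting $\rho_f(y)=1$ if and only if some vertex in $\{\atR\} \times A_y$ is reachable in $G(f,y)$.

\begin{lemma}\label{row_lemma}
Every non-zero row of $M$ equals $\rho_f$ for some table $f$.
\end{lemma}
\begin{proof}
Consider the row of a string $x$.
Let $S$ be the set of states in which the automaton,
started in an initial state at $\lmark$, can first exit $\lmark x$ to the right.
Let $T(u)$ be the same set for the automaton started in the state $u$ at the last symbol of $\lmark x$.
Put $f(u)=S \cup T(u)$.
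Since the row is non-zero, some computation exits $\lmark x$, and $S \neq \emptyset$.
If $s$ is the state in which that computation first visits the last symbol of $\lmark x$,
then $T(s) \subseteq S$.
Hence $f$ is a table with $\min f=f(s)=S$.

Cutting computations at their moves between $\lmark x$ and $y\rmark$ shows that
$xy \in L$ if and only if
there is a path from $\{\atR\} \times S$ to $\{\atR\} \times A_y$
along the arcs given by $T$ and $g_y$.
All other arcs of $G(f,y)$ lead into $\{\atR\} \times S$,
and do not affect reachability.
Thus $M_{x,y}=\rho_f(y)$.
\end{proof}

\begin{lemma}\label{span_lemma}
For every table $f$, the vector $\rho_f$ is a linear combination of vectors $\rho_h$ for ordered tables $h$.
\end{lemma}
\begin{proof}
The proof is by downward induction on $|f|=\sum_u |f(u)| \leqslant n^2$.
If $f$ is ordered, there is nothing to prove.
Otherwise it has incomparable values $f(u_1)$ and $f(u_2)$, neither of which is $\min f$.
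Let $f_1$, $f_2$ and $f_{12}$ be obtained from $f$
by changing its value to $f(u_1) \cup f(u_2)$
at $u_1$, at $u_2$, and at both, respectively.
These are tables of greater size with the same smallest value,
so it suffices to prove that
\begin{equation*}
	\rho_f = \rho_{f_1} + \rho_{f_2} - \rho_{f_{12}}.
\end{equation*}
Fix $y$. The four graphs differ only in the arcs leaving $(\atL,u_1)$ and $(\atL,u_2)$.
If neither vertex is reachable in $G(f,y)$,
then the reachable vertices are the same in all four graphs,
and the identity holds at $y$.

Otherwise, take a shortest path in $G(f,y)$ from $\{\atR\} \times \min f$ to this pair of vertices;
by symmetry, assume that it ends in $(\atL,u_1)$.
This path exists in all four graphs,
and so all vertices in $\{\atR\} \times f(u_1)$ are reachable in each of them.
Passing from $f$ to $f_2$, or from $f_1$ to $f_{12}$,
only adds arcs into these vertices.
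Hence $\rho_f(y)=\rho_{f_2}(y)$ and $\rho_{f_1}(y)=\rho_{f_{12}}(y)$,
and the identity holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimality_theorem}]
By Lemmata~\ref{row_lemma} and~\ref{span_lemma},
all rows of $M$ lie in the span of the vectors $\rho_h$ for ordered tables $h$.
By Lemma~\ref{counting_lemma}, there are at most $N_n$ such vectors.
\end{proof}

\section{Conclusion}

The lower bound of S.~Petrov and Okhotin has been reduced to two observations:
a suffix can test whether a table breaks through any prescribed set of values of another table,
and the alternating sum of these tests recognizes inclusion of tables.

The bounds on the 2NFA-to-UFA transformation remain as they were:
at least $N_n=2^{\Theta(n \log n)}$ states are necessary,
and $2^{O(n^2)}$ states are sufficient by determinization~\cite{Kapoutsis_thesis}.
In view of Theorem~\ref{optimality_theorem},
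narrowing this gap calls either for a lower bound argument that goes beyond rank,
or for a simulation that makes real use of unambiguous guessing.

\end{document}
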